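\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\gl}{gl(M|N)}
\newcommand{\Y}{Y(\gl)}
\newcommand{\Yo}{Y(gl(M))}
\newcommand{\C}{{\bf C}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\x}{\otimes}
\newcommand{\lam}{\lambda}
\newcommand{\cH}{{\cal H}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cI}{{\cal I}}
\newcommand{\cG}{{\cal G}}
\newcommand{\m}{{\bf m}}
\newcommand{\n}{{\bf n}}
\newcommand{\End}{{\rm End}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\pf}{\noindent{\em Proof}: }
\newcommand{\eop}{\hfill$\Box$\medskip}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{\small{\bf REPRESENTATIONS OF THE $gl(M|N)$ SUPER YANGIAN\\
AS REPRESENTATIONS OF THE $gl(M)$ YANGIAN}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $M>N$, the tensor category generated by the integral finite dimensional
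irreducible representations of the super Yangian $\Y$ is shown to be a full
tensor subcategory of the category of modules over the ordinary Yangian $\Yo$.
The resulting correspondence is extended to all finite dimensional irreps,
and it preserves the submodule structure of their tensor products.
For $gl(2|1)$ it also preserves dimensions, and gives a product formula for
the character of every finite dimensional irrep. \\

\noindent
{\bf Mathematics subject classifications(2020)}: 17B37, 17B10, 18M05, 20C08\\
{\bf Running title}: $\Y$ and $\Yo$
\end{abstract}

\section{Introduction}

The finite dimensional irreducible representations (irreps) of the super
Yangian $\Y$ \cite{Nazarov} were classified by R. B. Zhang \cite{Z95,Z96}.
The classification does not say how large an irrep is, or how a tensor product
of irreps is built from its composition factors. As stressed in \cite{Z96},
such questions are hard already for ordinary Yangians, because modules are not
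completely reducible. The super case looks harder still. The odd simple root
carries continuous parameters, and most irreps do not occur in tensor powers of
the vector representation.

The purpose of this paper is to show that, for $M>N$, the structure of tensor
products of $\Y$ irreps is the same as that of certain tensor products over
the {\em ordinary} Yangian $\Yo$, with the same $M$. We construct an exact and
fully faithful tensor functor from the category generated by the integral irreps
of $\Y$ to the category of $\Yo$ modules (Theorem \ref{main}). We then attach a
$\Yo$ irrep $L^\varphi$ to every finite dimensional irrep $L$, integral or not,
so that $L_1\x\cdots\x L_r$ and $L_1^\varphi\x\cdots\x L_r^\varphi$ always have
isomorphic lattices of submodules (Theorem \ref{all}). The case $M<N$ follows
from $\Y\cong Y(gl(N|M))$, while for $M=N$ no such functor exists.
For $gl(2|1)$, the symmetry of the supersymmetric $t$--$J$ model, the target is
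$Y(gl(2))$, whose irreps are completely understood. This yields the dimension and
the character of every finite dimensional irrep of $Y(gl(2|1))$ in closed form
(Theorem \ref{two}).

Super and ordinary Yangians have been compared before by means of the Drinfeld
functor \cite{Drinfeld86,Arakawa}. Lu and Mukhin \cite{LM} developed this functor
for $\Y$, and used it to transfer results from ordinary Yangians of large rank.
It is an equivalence when the rank is large compared with the degree \cite{GJU}.
In the quantum affine setting, Kwon and Lee \cite{KL} obtained a super duality by
passing to infinite rank. These comparisons concern polynomial modules, and the
rank must grow with the module. Here the rank is fixed, and duals and non-integral
modules are included. Further results on tensor products and characters are in
\cite{HZ1,HZ2,FLZ,LP}. A factorization of all irreps into explicit factors was
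known for $gl(2)$ \cite{Tarasov,CP90} and for $gl(1|1)$ \cite{Z95}.

The source of the correspondence can be seen in the identity
\[
\sum_{k\ge0}\dim S^{2k}(\C^2)\,t^k=\frac{1+t}{(1-t)^2}
=\sum_{k\ge0}\dim S^{k}(\C^{2|1})\,t^k .
\]
In general we stretch the line of spectral parameters so that $M-N$ steps become
$M$ steps. On the level of Hecke algebras the stretching is a known operation.
It is a case of the face functors of McNamara and Tingley \cite{MT} and of the
Schur--Weyl functors of \cite{KKK}, and we use it in the form given by Maksimau
\cite{Maksimau}. The new points are that it matches the kernels of the Drinfeld
functors for $\gl$ and $gl(M)$, and that the polynomial modules determine the
other modules.

Section 2 fixes notation and collects the known results that we need.
Section 3 constructs the tensor functor. Section 4 treats arbitrary irreps, and
section 5 works out $gl(2|1)$.

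\section{Modules over $\Y$}
\subsection{Definitions}

Let $M>N\ge0$ and $d=M-N$. Put $[i]=0$ for $i\le M$ and $[i]=1$ for
$M<i\le M+N$. The Hopf superalgebra $\Y$ is generated by the coefficients of
series $t_{ij}(u)=\delta_{ij}+\sum_{r>0}t_{ij}^{(r)}u^{-r}$ of parity $[i]+[j]$,
with
\begin{gather*}
(u-v)[t_{ij}(u),t_{kl}(v)\}=(-1)^{[i][j]+[i][k]+[j][k]}
\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr),\\
\Delta t_{ij}(u)=\sum_k t_{ik}(u)\x t_{kj}(u).
\end{gather*}
These are the conventions of \cite{LM}; those of \cite{Z96} differ by signs.
The elements $e_{ij}=(-1)^{[i]}t_{ij}^{(1)}$ span $\gl$. A $\gl$ module gives an
{\em evaluation module at} $a\in\C$, on which
$t_{ij}(u)=\delta_{ij}+(-1)^{[i]}e_{ij}/(u+a)$. All modules are finite dimensional.

The one dimensional module with $t_{ij}(u)=\delta_{ij}f(u)$ is denoted by $f$.
Tensoring with such a module, of either parity, is called a {\em twist}, and
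$X\sim X'$ means that $X$ and $X'$ differ by a twist. After a twist, every module
below is a weight module on which the $e_{ii}$ with $i>M$ have integer eigenvalues.
We give a vector of weight $\mu$ the parity $\sum_{i>M}\mu_i$. Then all submodules
are graded and all homomorphisms are even.

Each irrep is a highest weight module $L(\lam)$, where
$\lam=(\lam_1(u),\dots,\lam_{M+N}(u))$ lists the eigenvalues of the $t_{ii}(u)$ on
the maximal vector. Highest weights are multiplied componentwise, and $L(\lam\mu)$
is a subquotient of $L(\lam)\x L(\mu)$. By comparing dimensions, one sees that
{\em an irreducible tensor product of irreps does not depend on the order of its
factors}. Its partial products are then irreducible too. We use this freely.

Put $\omega_t=1+(u+t)^{-1}$, and introduce three families of highest weights, in
which all unlisted components equal $1$:
\[
\begin{array}{lll}
c_i(t): & \lam_1=\dots=\lam_i=\omega_t, & 1\le i\le M,\\
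r_j(t): & \lam_{M+1}=\dots=\lam_{M+j}=\omega_t^{-1}, & 1\le j\le N,\\
\kappa(a,b): & \lam_1=\dots=\lam_M=(u+b)/(u+a), & a,b\in\C.
\end{array}
\]
For $N\ge1$ we call $L(\lam)$ {\em normalized} if $\lam_{M+N}=1$. Every irrep is a
twist of a normalized one. Zhang's theorem \cite{Z96} says that a normalized
$L(\lam)$ is finite dimensional if and only if $\lam$ is a product of weights
$c_i(t)$ with $i<M$, $r_j(t)$ with $j<N$, and $\kappa(a,b)$. These belong to
evaluation modules, so the $t_{ij}(u)$ act on $L(\lam)$ by rational functions of $u$.

We call $L(\lam)$ {\em integral} if each $\lam_i$ is a product of functions
$\omega_t^{\pm1}$, $t\in\C$. The category {\em generated} by a set of modules
consists of the subquotients of direct sums of their tensor products. Let $\cT$ be
the category generated by the integral irreps. Let $V(a)$ and $\bar V(a)$ be the
evaluation modules of the vector representation and of its dual. The $V(a)$
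generate the category $\cP\subset\cT$ of {\em polynomial} modules.

We write $X^*$ for the dual with evaluation map $\ev:X^*\x X\to\C$. On $V(a)$ and
$\bar V(a)$ the matrix of generators is $1+Q/(u+a)$ and $1-P/(u+a)$ respectively,
with $Q^2=dQ$ and $P^2=1$. Inverting these matrices gives
\begin{equation}\label{cross}
V(a)^*\cong\bar V(a+d),\qquad \bar V(a)^*\cong V(a)\x\omega_{a-1}\omega_a^{-1}.
\end{equation}

For the ordinary Yangian $\Yo$ we need the following facts \cite{Molev,CP96}.
Up to a twist, the highest weight of an irrep $L$ is a unique product $\delta(L)$
of weights $c_i(t)$ with $i<M$. This product encodes the Drinfeld polynomials.
The quantum determinant acts on $L$ by $z(L)=\prod_i\lam_i(u-i+1)$, so $c_i(t)$
contributes the factor $(u+t+1)/(u+t-i+1)$. The pair $\delta(L),z(L)$ determines $L$.
Finally, $z(L^*)=z(L)^{-1}$, and $\delta(L^*)$ is obtained from $\delta(L)$ by
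\begin{equation}\label{dual}
c_i(t)\mapsto c_{M-i}(t+M-i).
\end{equation}

\subsection{The Drinfeld functor}

The degenerate affine Hecke algebra $H_n$ is generated by the symmetric group $S_n$
and commuting elements $x_1,\dots,x_n$, with $s_ix_i=x_{i+1}s_i-1$ and
$s_ix_j=x_js_i$ for $j\ne i,i+1$. Let $\cH$ be the direct sum of the categories of
$H_n$ modules. It is monoidal under the induction product $\circ$.

For $b-a=n\in\Z_{>0}$, the {\em segment} $[a,b)$ is the trivial $S_n$ module with
$x_i=a+i-1$. Its {\em endpoints} are $a$ and $b$. A {\em multisegment} $\m$ is a
finite multiset of segments. Multiply its segments in an order in which, within each
coset of $\Z$ in $\C$, the left endpoints weakly decrease. The product has a unique
irreducible quotient $Z(\m)$. These are all the irreducible objects of $\cH$, and the
Grothendieck ring of $\cH$ is the polynomial ring on the classes $h_{ab}$ of the
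segments \cite{Zelevinsky}.

Let $V=\C^{M|N}$. The Drinfeld functor is $D(X)=V^{\x n}\x_{S_n}X$, where the Yangian
acts as on $V(x_1)\x\cdots\x V(x_n)$. It is exact and monoidal \cite{LM}. For $N=0$
we denote it by $D_0$. We use two further facts.

{\em i).} The $q$-character $\chi$ is a ring homomorphism from the Grothendieck ring
of $\Y$, and $\chi(X)\ne0$ for $X\ne0$. For independent variables $x_{i,t}$, with
$1\le i\le M+N$ and $t\in\C$, one has \cite{LM}
\begin{equation}\label{row}
\chi(D[a,b))=\sum x_{i_a,a}\,x_{i_{a+1},a+1}\cdots x_{i_{b-1},b-1}.
\end{equation}
The sum is over weakly increasing sequences in which no index greater than $M$ is
repeated. Each $x_{i,t}$ stands for a weight whose components are of the form
$1$ or $\omega_s^{\pm1}$.

{\em ii).} A {\em ladder} is a multisegment $\{[a_i,b_i)\}$ in one coset with
$a_1>a_2>\cdots$ and $b_1>b_2>\cdots$. Its diagram has in row $i$ the boxes of
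contents $a_i,\dots,b_i-1$, and the box of content $t$ in row $i$ lies in column
$t+i$. The class of $Z(\m)$ is $\det(h_{a_ib_j})$ \cite{LaM}, so $\chi(DZ(\m))$ is
the sum over the semistandard tableaux of the diagram \cite{LM}. In particular, if
no column has more than $M$ boxes, the highest weight of $DZ(\m)$ is the product of
the $c_h(t)$ over the columns, where $h$ is the height of the column and $t$ is the
content of its top box. A rectangle with $M+1$ rows and $j\le N$ columns has highest
weight $r_j(t)\kappa(t+1,t+1+j)$, where $t+1$ is the content of its top left box.

\begin{lemma}\label{morita}
Every submodule of $D(X)$ equals $D(X')$ for a submodule $X'\subset X$. The functor
$D$ identifies the Serre quotient $\cH/\ker D$ with a full monoidal subcategory of
the category of $\Y$ modules.
\end{lemma}
\pf
The element $\sum e_{ii}$ separates different degrees, so we fix $n$. We have
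$D(X)=E\x_{H_n}X$, where $E=V^{\x n}\x_{S_n}H_n=V^{\x n}[x_1,\dots,x_n]$ is a finitely
generated projective right $H_n$ module.

An endomorphism of $E$ is a polynomial in the $x_k$ with values in $\End(V)^{\x n}$.
Its top degree part is a symmetric tensor in $(\End(V)[x])^{\x n}$. The top degree
part of $t_{ij}^{(r+1)}$ is $\pm\sum_k e_{ij}^{(k)}x_k^r$, and these power sums
generate all symmetric tensors. By induction on the degree, $\Y$ maps onto
$\End_{H_n}(E)=E\x_{H_n}E^\vee$, where $E^\vee={\rm Hom}_{H_n}(E,H_n)$. Hence a
submodule $U\subset D(X)$ equals $D(X')$, where $X'$ is the image of
$E^\vee\x U\to X$.

The induced functor on $\cH/\ker D$ is exact and faithful. It is full, because the
graph of a homomorphism $D(X_1)\to D(X_2)$ is a submodule of $D(X_1\oplus X_2)$.
\eop

It follows that the nonzero $DZ(\m)$ are the polynomial irreps. By {\em i)} they
are integral.

\subsection{Generic tensor products}

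For a module $X\ne0$, let $Y_X\subset\End(X)$ be the image of the Yangian. Let
$\langle X\rangle$ be the category of $Y_X$ modules, that is, of subquotients of
direct sums of copies of $X$. We always have $Y_{K\x X}\subset\End(K)\x Y_X$, and we
call $K$ {\em independent of} $X$ if equality holds. In that case $K$ is irreducible
and is independent of every nonzero object of $\langle X\rangle$, and
\begin{equation}\label{ind}
\langle X\rangle\longrightarrow\langle K\x X\rangle,\qquad Z\mapsto K\x Z,
\end{equation}
is an equivalence. If in addition $K'$ is independent of $K\x X$, then $K'\x K$ is
independent of $X$. Twists do not affect independence.

\begin{lemma}\label{generic}
Suppose that $K$ is irreducible and that the $t_{ij}(u)$ are rational on $K$ and $X$.
Then the module $K_s$, obtained from $K$ by $u\mapsto u+s$, is independent of $X$ for
large $s$. In a family of modules depending polynomially on parameters, independence
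of $X$ is a Zariski open condition.
\end{lemma}
\pf
The algebra $Y_{K_s\x X}$ contains the values of $\sum_kt_{ik}(u+s)\x t_{kj}(u)$ and
of $\sum_kt_{ik}(u)\x t_{kj}(u-s)$ at all regular points $u$. As $s\to\infty$, these
tend to $1\x t_{ij}(u)$ and $t_{ij}(u)\x1$. By Burnside's theorem, some finite set of
monomials in the limits is a basis of $\End(K)\x Y_X$. The same monomials remain
linearly independent for large $s$. Linear independence of finitely many monomials
in the generators is an open condition, which gives the second statement.
\eop

Let $N\ge1$ and $K(a,b)=L(\kappa(a,b))$. This is the irreducible quotient of the
evaluation module at $a$ of the Kac module with highest weight
$(b-a,\dots,b-a\,|\,0,\dots,0)$. The Kac module has dimension $2^{MN}$, depends
polynomially on $b-a$, and is irreducible for $b-a\notin\Z$ \cite{Kac}. So by Lemma
\ref{generic}, $K(a,b)$ has dimension $2^{MN}$ and is independent of a given $X$ for
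all $(a,b)$ in a nonempty Zariski open subset of $\C^2$.

The points $(a_0-kd,\,b_0+ld)$, with $k,l$ large positive integers, are Zariski dense.
We say that $(a,b)$ is chosen {\em far out} when it is taken of this form, in
prescribed cosets, and inside all the nonempty open sets that the argument requires.
Several pairs are always chosen one after another.

An irreducible module $\bigotimes_{k=1}^rK(a_k,b_k)$ of dimension $2^{MNr}$ is called
a {\em Kac product}. By comparing highest weights and dimensions, permuting the $b_k$
does not change it. Pairs chosen far out give a Kac product independent of any given
$X$ on which the $t_{ij}(u)$ are rational.

\section{Integral Representations}

From now on $M>N\ge1$. Choose a representative $c$ of each coset of $\Z$ in $\C$,
and define
\[
\varphi(c+n)=c+\lfloor Mn/d\rfloor,\qquad n\in\Z.
\]
Then $\varphi$ is strictly increasing on each coset, and
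$\varphi(a+d)=\varphi(a)+M$. Its image $S$ satisfies $S+M=S$, and it contains exactly
$d$ of any $M$ consecutive numbers. We apply $\varphi$ to a multisegment by applying
it to all endpoints. Put
\[
U(a)=D_0[\varphi(a),\varphi(a+1)).
\]
This is the evaluation module at $\varphi(a)$ of the symmetric power of $\C^M$ of
degree $\varphi(a+1)-\varphi(a)$. Let $\cP'$ be the category generated by the $U(a)$.
By a {\em tensor category} we mean a full subcategory of modules which contains $\C$
and is closed under direct sums, tensor products, subquotients, and left and right
duals. Let $\cT'$ be the smallest tensor category of $\Yo$ modules containing $\cP'$.

\begin{theorem}\label{main}
The category $\cT$ is a tensor category, and there is a $\C$-linear monoidal
equivalence $F:\cT\to\cT'$. It satisfies $F(V(a))\cong U(a)$, and
$F(DZ(\m))\cong D_0Z(\varphi\m)$ for every multisegment $\m$.
\end{theorem}

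Thus $F$ is an exact, fully faithful tensor functor into the category of $\Yo$
modules, and its image is closed under subquotients. The proof occupies the rest of
this section.

\subsection{Stretching multisegments}

\begin{lemma}\label{stretch}
There is an exact, fully faithful monoidal functor $\Phi:\cH\to\cH$, whose image is
closed under subquotients, such that $\Phi Z(\m)\cong Z(\varphi\m)$ for all $\m$.
\end{lemma}
\pf
The map $\varphi$ is a composite of finitely many increasing, coset preserving maps
$\psi$ for which every step $\psi(a+1)-\psi(a)$ is $1$ or $2$, and no two consecutive
steps are $2$. It is enough to treat one such $\psi$.

By \cite{BK,Rouquier}, $\cH$ is monoidally equivalent to the category of modules,
with nilpotent dots, over the KLR algebras $R_\alpha$ of the quiver with vertex set
$\C$ and arrows $a\to a+1$. The idempotent $e({\bf i})$ of a word ${\bf i}$ projects
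onto the corresponding generalized eigenspace of $(x_1,\dots,x_n)$.

If the step at $a$ is $2$, call $\psi(a)$ a {\em first letter} and $\psi(a)+1$ a
{\em second letter}. Let $\psi$ act on words and weights by replacing the letter $a$
with this pair, or with the single letter $\psi(a)$ if the step is $1$. A word is
{\em unordered} if some initial part of it has more second letters than first letters.
Let $J\subset R_{\psi\alpha}$ be the ideal generated by the idempotents of unordered
words, and let $e=\sum_{\bf i}e(\psi{\bf i})$. By \cite[Theorem 2.12]{Maksimau}, there
is an isomorphism
\begin{equation}\label{mak}
R_\alpha\cong e(R_{\psi\alpha}/J)e .
\end{equation}
It sends $e({\bf i})$ to $e(\psi{\bf i})$, dots to dots, and a crossing to plus or
minus the crossing of the corresponding blocks of strands. In particular it respects
concatenation.

Let $\cH_\psi\subset\cH$ consist of the modules over the algebras $R_{\psi\alpha}/J$.
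It is closed under subquotients and under $\circ$, so it contains every $Z(\psi\m)$.
It has no other irreducible objects. Indeed, suppose that $Z(\n)$ has weight
$\psi\alpha$ and that some endpoint $g$ of $\n$ is not in the image of $\psi$. Take
$g$ maximal in its coset. It is a second letter. The letters $g-1$ and $g$ occur
equally often, so $g$ is a left endpoint as often as it is a right endpoint. The
segments in this coset which start beyond $g$ have both endpoints in the image of
$\psi$. List these first, in decreasing order, then a segment starting at $g$, then
the others in the order defining $Z(\n)$. The resulting word is unordered, and it
occurs in $Z(\n)$ by Frobenius reciprocity.

Each $Z(\psi\m)$ contains a word of the form $\psi{\bf i}$. So $e$ kills no graded
irreducible $R_{\psi\alpha}/J$ module, and it is a full idempotent. By (\ref{mak}),
$X\mapsto eX$ is an equivalence $\cH_\psi\to\cH$.

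Concatenation gives natural and associative maps $eX\circ eX'\to e(X\circ X')$.
Suppose that $\psi{\bf i}$ is a shuffle of two words, neither of them unordered.
Reading from left to right, we see that each first letter and the second letter
following it come from the same word. So only shuffles of whole blocks contribute to
$e(X\circ X')$, and the shuffle basis shows that the maps are bijective. Let $\Phi$ be
the inverse monoidal equivalence.

The object $\Phi[a,a+1)$ is the only irreducible object of $\cH_\psi$ of its weight,
namely $[\psi(a),\psi(a+1))$. The segment $[a,b)$ is the unique irreducible quotient
of $[a,a+1)\circ\cdots\circ[b-1,b)$. The image of this product under $\Phi$ has
$[\psi(a),\psi(b))$ as a quotient, so $\Phi[a,b)=[\psi(a),\psi(b))$. Taking irreducible
quotients once more gives $\Phi Z(\m)=Z(\psi\m)$.
\eop

\subsection{Polynomial modules}

\begin{lemma}\label{kernel}
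$DZ(\m)=0$ if and only if $D_0Z(\varphi\m)=0$.
\end{lemma}
\pf
Write the class of $Z(\m)$ as a polynomial in the $h_{ab}$. By Lemma \ref{stretch},
the class of $Z(\varphi\m)$ is the same polynomial in the $h_{\varphi(a)\varphi(b)}$.
So it suffices to show that the elements $\chi(D[a,b))$ and the elements
$\chi(D_0[\varphi(a),\varphi(b)))$ satisfy the same polynomial relations. Different
cosets involve different variables, so we work in one coset and identify it with $\Z$.

1). Let $X_i$ be the $\Z\times\Z$ matrix with entries $x_{i,t}$ at $(t,t+1)$ and zeros
elsewhere. By (\ref{row}), $\chi(D[a,b))=(A^{-1}B)_{ab}$, where
\[
A=(1-X_M)\cdots(1-X_1),\qquad B=(1+X_{M+1})\cdots(1+X_{M+N}).
\]
These are upper unitriangular matrices, with $M$ and $N$ nonzero diagonals above the
main one. The entries on these diagonals are algebraically independent. Indeed, the
terms of $A_{t,t+k}$ and $B_{t,t+k}$ with the least sum of first indices are
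$\pm x_{k,t}\cdots x_{1,t+k-1}$ and $x_{M+1,t}\cdots x_{M+k,t+k-1}$, and these monomials
are multiplicatively independent. So a polynomial is a relation among the
$\chi(D[a,b))$ exactly when it vanishes on all complex matrices $A^{-1}B$, where $A,B$
have this band shape and all $A_{t,t+M}\ne0$. For $D_0$ the same holds with $B=1$.

2). Let $s$ be $d$ or $M$. An {\em $s$-frame} consists of vectors $v_a\in\C^M$, any $M$
consecutive ones forming a basis, and covectors $w_b$ such that
\[
w_b(v_a)=\delta_{ab}\qquad\mbox{for } b\le a<b+s.
\]
Its matrix $H$ is the upper unitriangular matrix with $H_{ab}=w_b(v_a)$ for $a<b+s$.
We claim that the matrices of $s$-frames are exactly the above matrices $A^{-1}B$ in
which $B$ has $M-s$ diagonals above the main one.

Given a frame, define $A$ by the relations $v_a+\sum_{k=1}^MA_{a,a+k}v_{a+k}=0$. Then
$A_{a,a+M}\ne0$, and $(AH)_{ab}=0$ for $a+M<b+s$. So $B=AH$ has the required shape.

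Conversely, let $A$ and $B$ be given. The solutions $y\in\C^\Z$ of $Ay=0$ form an $M$
dimensional space. Let the $v_a$ be the coordinate functions on it. Column $b$ of
$A^{-1}B$ satisfies all those equations of $Ay=0$ which involve only coordinates
$a<b+s$. Hence it agrees in these coordinates with a unique solution $w_b$, and we
obtain a frame.

3). Let $p$ be a polynomial in the $h_{ab}$ with $a,b$ in a finite interval
$J=[j_0,j_1]$ of length at least $M$. Only the $w_b$ with $b\in J$, and the $v_a$ with
$j_0\le a<j_1+d$, matter. Any such truncated $d$-frame extends to a $d$-frame. The
truncated $d$-frames form an affine bundle over an open subset of a vector space, hence
an irreducible variety.

Let $\cal E$ be the variety of truncated $d$-frames together with vectors $v'_j$, for
$\varphi(j_0)\le j<\varphi(j_1)+M$, such that $v'_{\varphi(a)}=v_a$ and
\[
w_b(v'_j)=0\qquad\mbox{whenever } b\in J,\quad \varphi(b)<j<\varphi(b)+M .
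\]
For $j\in S$ this condition already holds in a $d$-frame. For $j\notin S$ it involves at
most $d$ consecutive $w_b$, and these are linearly independent because $H$ is
unitriangular. So $\cal E$ is a vector bundle over the variety of truncated $d$-frames,
and it is irreducible.

Let ${\cal E}^\circ$ be the open subset where any $M$ consecutive $v'_j$ form a basis.
Such a sequence $v'$ determines a truncated $M$-frame, with covectors $w'_k$ and matrix
$H'$. On ${\cal E}^\circ$ we have $w_b=w'_{\varphi(b)}$, and therefore
\[
H_{ab}=H'_{\varphi(a)\varphi(b)},\qquad a,b\in J .
\]
Every sequence $v'$ in general position comes from a point of ${\cal E}^\circ$: put
$v_a=v'_{\varphi(a)}$ and $w_b=w'_{\varphi(b)}$. So ${\cal E}^\circ$ has dense image in
the truncated $M$-frames. In particular it is nonempty, hence dense in $\cal E$, and it
also has dense image in the truncated $d$-frames. Thus $p(H_{ab})$ vanishes on all
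$d$-frames if and only if $p(H'_{\varphi(a)\varphi(b)})$ vanishes on all $M$-frames.
\eop

The exact monoidal functors $D$ and $D_0\Phi$ therefore have the same kernel. By Lemmas
\ref{morita} and \ref{stretch}, each identifies $\cH/\ker D$ with a full subcategory
closed under subquotients. Restricting to the categories generated by the images of
the segments $[a,a+1)$, we obtain a monoidal equivalence
\begin{equation}\label{poly}
F:\cP\longrightarrow\cP',\qquad F(DZ(\m))\cong D_0Z(\varphi\m).
\end{equation}

\subsection{Ore subcategories}

For ordinary Yangians, every integral irrep is a twist of a polynomial one. This fails
for $N\ge1$, and we use a substitute. Let $\cP$ be a full subcategory of a tensor
category $\cT$, containing $\C$ and closed under direct sums, tensor products and
subquotients. We call it an {\em Ore subcategory} if for every $X\in\cT$ there is a
nonzero $B\in\cP$ with $B\x X\in\cP$. The next lemma applies to any two such pairs.
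Its proof is close in spirit to the theory of abelian envelopes \cite{Coulembier}.

\begin{lemma}\label{ore}
If $\cP\subset\cT$ and $\cP'\subset\cT'$ are Ore subcategories, then every linear
monoidal equivalence $F:\cP\to\cP'$ extends to a linear monoidal equivalence
$\cT\to\cT'$.
\end{lemma}
\pf
We suppress the monoidal constraints of $F$. An {\em ideal} is a nonzero full
subcategory of $\cP$ which is closed under subquotients and under $A\x-$ for all
$A\in\cP$. For $X\in\cT$ and $X'\in\cT'$, the conditions $B\x X\in\cP$ and
$F(B)\x X'\in\cP'$ each define an ideal.

Suppose that an ideal $\cI$ contains $B\ne0$. Then it contains every $C\in\cP$ with
$C\x B^*\in\cP$, because $C$ is a quotient of $(C\x B^*)\x B$. Applying the Ore
condition to direct sums, we conclude that finite intersections of ideals are ideals,
and that $\{C\in\cP:C\x X\in\cI\}$ is an ideal for each $X\in\cT$. The same holds on the
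side of $\cT'$. We say ``for almost all $B$'' to mean ``for all $B$ in some ideal''.

Let $\cG$ be the category of triples $(X,X',\theta)$, where $X\in\cT$, $X'\in\cT'$, and
\[
\theta_B:F(B\x X)\longrightarrow F(B)\x X'
\]
is an isomorphism defined for almost all $B$. We require that $\theta_B$ be natural in
$B$, and that $\theta_{A\x B}=1\x\theta_B$ for $A\in\cP$. Two families $\theta$ are
identified if they agree for almost all $B$. A morphism is a pair $(f,f')$ intertwining
the $\theta_B$ for almost all $B$. The formula
$\theta^{X\x Z}_B=(\theta^X_B\x1)\,\theta^Z_{B\x X}$ makes $\cG$ monoidal, and the
projections to $\cT$ and $\cT'$ are monoidal functors. The triples $(A,F(A),1)$, with
$A\in\cP$, lie in $\cG$. It suffices to prove that both projections are equivalences,
and by symmetry we treat only the first. It is clearly faithful.

Fix a nonzero $B$ on which the given data are defined. For almost all $C$ there are an
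object $A\in\cP$ and an epimorphism $\epsilon:A\x B\to C$ such that
\begin{equation}\label{eps}
F(A)=F(C)\x F(B)^*,\qquad F(\epsilon)=1\x\ev .
\end{equation}

1). {\em Fullness.} Let $(X,X',\theta)$ and $(Z,Z',\theta)$ be triples, and let
$f:X\to Z$. Transporting $F(1\x f)$ by $\theta$ gives maps
$\eta_C:F(C)\x X'\to F(C)\x Z'$. They are natural in $C$, and
$\eta_{A\x C}=1\x\eta_C$. Put
\[
g=(\ev\x1)(1\x\eta_B):F(B)^*\x F(B)\x X'\to Z'.
\]
Naturality with respect to $\epsilon$ gives $\eta_C\,(1\x\ev\x1)=1\x g$. Taking
$C\ne0$, we see that $g$ kills $\ker(\ev)\x X'$. Hence $g=f'(\ev\x1)$ for some
$f':X'\to Z'$, and then $\eta_C=1\x f'$ for almost all $C$.

2). {\em Quotients lift.} Let $(X,X',\theta)$ be a triple and $Z\subset X$ a submodule.
Put $\Sigma(C)=\theta_CF(C\x Z)\subset F(C)\x X'$, and let $Z'\subset X'$ be the image
of $F(B)^*\x\Sigma(B)$ under $\ev\x1$. Since $\epsilon$ is onto, $\Sigma(C)$ is the image
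of $\Sigma(A\x B)=F(A)\x\Sigma(B)$. By (\ref{eps}) this image is $F(C)\x Z'$. So $\theta$
induces a triple on $(X/Z,X'/Z')$.

3). {\em Duals of objects of $\cP$ lift.} Let $B\in\cP$. For almost all $C$, both
$F(C\x B^*)$ and $F(C)\x F(B)^*$ lie in $\cP'$. Both represent the functor
${\rm Hom}(-\x F(B),F(C))$ on $\cP'$. So there is a unique isomorphism $\theta_C$
between them which is compatible with the evaluation maps. By uniqueness,
$(B^*,F(B)^*,\theta)$ is a triple.

Every $X\in\cT$ is a quotient of $B^*\x(B\x X)$, with $B$ and $B\x X$ in $\cP$. By 2) and
3), the projection is essentially surjective.
\eop

\subsection{Proof of Theorem \ref{main}}

It remains to verify the Ore condition on both sides. We use the following criterion.
Let $\cal S$ be a set of irreps. Suppose that for each $L\in\cal S$, and each finite set
of irreps $E_j$, there is an irrep $K\in\cP$ such that $K\x L\in\cP$ and all $K\x E_j$
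are irreducible. Then the Ore condition holds for every $X$ in the category generated
by $\cal S$.

To see this, write $X$ as a subquotient of a direct sum of tensor products, and let
$L_1,\dots,L_r\in\cal S$ be all the factors that occur, with repetitions. Choose $K_i$
for $L_i$ so that it commutes with all the $L_j$ and with $K_1,\dots,K_{i-1}$. Tensoring
any of the summands with $B=K_1\x\cdots\x K_r$ gives, after reordering, a product of
modules $K_i$ and $K_i\x L_i$. Hence $B\x X\in\cP$. The criterion applies equally to
$\cP'$.

\begin{lemma}\label{super}
1). For every normalized irrep $L$ there is a Kac product $K$, chosen far out, such that
$K\x L$ is a polynomial irrep. If $L$ is integral, one can take $K\in\cP$.\\
2). $\cT$ is a tensor category, its irreducible objects are integral, and $\cP$ is an
Ore subcategory of it.
\end{lemma}
\pf
1). The set $\Pi$ of highest weights of polynomial irreps is closed under products. It
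contains $c_i(t)$, $r_j(t)\kappa(t+1,t+1+j)$, and $\kappa(a,b)$ for
$b-a\in\Z_{\ge0}$. Since $\kappa(a,b)^{-1}=\kappa(b,a)$, Zhang's theorem shows that $L$
has highest weight $\pi\prod_k\kappa(\alpha_k,\beta_k)$ with $\pi\in\Pi$. If $L$ is
integral, we may take all $\beta_k-\alpha_k\in\Z$. Choose $a_k\in\beta_k+\Z$ and
$b_k\in\alpha_k+\Z$ far out. Then
\[
\kappa(a_k,b_k)\kappa(\alpha_k,\beta_k)=\kappa(a_k,\beta_k)\kappa(\alpha_k,b_k)\in\Pi .
\]
So $K=\bigotimes_kK(a_k,b_k)$ has the required properties.

2). The normalized integral irreps and the one dimensional modules $\omega_t^{\pm1}$
generate $\cT$. By 1), the criterion holds for the former. For $a,b\in t+\Z$ far out,
the highest weight of $K(a,b)\x\omega_t^{-1}$ is
\[
r_N(t)\kappa(t+1,t+1+N)\cdot\kappa(a,t)\cdot\kappa(t+1+N,b)\in\Pi .
\]
So we may take $K=K(a,b)$ for $\omega_t^{-1}$, and $K=K(a,b)\x\omega_t^{-1}$ for
$\omega_t$. This proves the Ore condition.

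By (\ref{cross}), the modules $V(a)$, $\bar V(a)$ and $\omega_t^{\pm1}$ generate a tensor
category contained in $\cT$. It equals $\cT$, because $X$ is a quotient of
$B^*\x(B\x X)$. Finally, the Ore condition shows that the highest weight of an
irreducible object is a ratio of two elements of $\Pi$, so it is integral.
\eop

We turn to $\Yo$. Let $b-a$ be a large positive integer, and consider the ladder
\[
\m(a,b)=\{[a-i+1,\,b-i+1):\ 1\le i\le M\}.
\]
Its diagram is a rectangle, and $DZ(\m(a,b))=K(a,b)$. In the diagram of
$\varphi\m(a,b)$, the columns of height less than $M$ lie at the two ends. Those at the
left end depend only on $a$, and those at the right end only on $b$. Let $K^-(a)$ and
$K^+(b)$ be the $\Yo$ irreps whose highest weights are the products of the $c_h(t)$ over
these two sets of columns. They are defined for all $a,b\in\C$, and we put
$K^\sharp(a,b)=K^-(a)\x K^+(b)$. By (\ref{poly}),
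\begin{equation}\label{ends}
\delta(FK(a,b))=\delta(K^-(a))\,\delta(K^+(b))
\qquad\mbox{for large } b-a\in\Z .
\end{equation}
Adding $d$ to $a$ or $b$ shifts the spectral parameter of $K^-(a)$ or $K^+(b)$ by $M$.
So Lemma \ref{generic}, used twice, shows that $K^\sharp(a,b)$ is independent of any
given rational $X$ when $(a,b)$ is far out. If also $b-a\in\Z$, then
$FK(a,b)\sim K^\sharp(a,b)$.

\begin{lemma}\label{ordinary}
$\cP'$ is an Ore subcategory of $\cT'$.
\end{lemma}
\pf
Let $q\in\C$ and $\varepsilon\in\{0,1\}$, and choose $a,b\in q+\Z$ far out. Let $\n$ be
the ladder with $M+1$ rows whose left and right endpoints are respectively
\[
q+d+\varepsilon,\ a,\ a-1,\ \dots,\ a-M+1
\qquad\mbox{and}\qquad
b,\ b-1,\ \dots,\ b-M+1,\ q .
\]
In the diagram of $\varphi\n$, the last row ends in column $\varphi(q)+M$, and the first
row starts in column $\varphi(q+\varepsilon)+M+1$. So no column has more than $M$ boxes,
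and the columns strictly between these two have height $M-1$. The two ends are the same
as for $\varphi\m(a,b)$. Comparing columns, we find that $D_0Z(\varphi\n)\in\cP'$ has the
highest weight of $FK(a,b)$ multiplied by
\[
\mu_{q,\varepsilon}=\prod_{\varphi(q)\le t<\varphi(q+\varepsilon)}c_{M-1}(t+M-1)
\prod_{\varphi(q)\le t\le\varphi(q+\varepsilon)}c_M(t+M-1)^{-1}.
\]
Put $W(q)=L(\mu_{q,1})$, and let $\Omega(q)$ be the one dimensional module
$\omega_{\varphi(q)+M-1}$. Then $L(\mu_{q,0})=\Omega(q)^{-1}$. Since $FK(a,b)$ is
independent of these modules, both $FK(a,b)\x W(q)$ and $FK(a,b)\x\Omega(q)^{-1}$ are
irreducible and lie in $\cP'$.

Hence the criterion holds for ${\cal S}=\{U(q),W(q),\Omega(q)^{\pm1}\}$. We take $K=\C$
for $U(q)$, $K=FK(a,b)$ for $W(q)$ and $\Omega(q)^{-1}$, and
$K=FK(a,b)\x\Omega(q)^{-1}$ for $\Omega(q)$. Now
\begin{gather*}
z(U(q))=\frac{u+\varphi(q+1)}{u+\varphi(q)},\qquad
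z(W(q))=\frac{u+\varphi(q)}{u+\varphi(q+1)+M},\\
z(\Omega(q))=\frac{u+\varphi(q)+M}{u+\varphi(q)} .
\end{gather*}
Together with (\ref{dual}), this gives
\[
U(q)^*\cong W(q)\x\Omega(q+1),\qquad W(q)^*\cong U(q+d)\x\Omega(q).
\]
So the category generated by $\cal S$ is closed under both duals, and it contains $\cT'$.
\eop

Theorem \ref{main} now follows from (\ref{poly}) and Lemmas \ref{ore}, \ref{super} and
\ref{ordinary}.

\medskip
The condition $M\ne N$ cannot be dropped. For $M=N$, formula (\ref{cross}) still holds
and gives $V(a)^{**}\sim V(a)$. Suppose that an exact faithful monoidal functor to the
modules over some $Y(gl(n))$ took irreps to irreps. By (\ref{dual}), the Drinfeld
polynomials of the image of $V(a)$ would be invariant under a shift by $n$. This image
would then be one dimensional. That is impossible, because $V(a)^*\x V(a)$ is reducible.

\section{Arbitrary Finite Dimensional Irreps}

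We now include the continuous parameters at the odd root.

\begin{theorem}\label{all}
There is an injective map $L\mapsto L^\varphi$ from the finite dimensional irreps of $\Y$
to those of $\Yo$, both taken up to twist, which agrees with $F$ on integral irreps and
has the following property. For any irreps $L_1,\dots,L_r$, put
\[
X=L_1\x\cdots\x L_r,\qquad X^\varphi=L_1^\varphi\x\cdots\x L_r^\varphi .
\]
Then there is a linear equivalence $\langle X\rangle\to\langle X^\varphi\rangle$ which
takes $X$ to $X^\varphi$, and each composition factor $L$ of $X$ to a twist of
$L^\varphi$.
\end{theorem}

In particular $X$ and $X^\varphi$ have isomorphic submodule lattices and endomorphism
algebras, and the same composition multiplicities.

\medskip
\pf
For an integral irrep $L$ put $\delta(L)=\delta(FL)$. This is multiplicative on
irreducible tensor products, and trivial on one dimensional modules. For a Kac product
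$K=\bigotimes K(a_k,b_k)$ put
\[
K^\sharp=\bigotimes_kK^\sharp(a_k,b_k),\qquad
\delta^\sharp(K)=\prod_k\delta(K^-(a_k))\,\delta(K^+(b_k)).
\]
For a normalized irrep $L(\lam)$ and a coset $c$, let $\deg_cL(\lam)$ be the number of
zeros minus the number of poles of $\lam_M(-u)$ in $c$. These degrees add up to zero, and
they all vanish exactly when $L(\lam)$ is integral.

1). {\em If a Kac product $K$ is integral, then $\delta(K)=\delta^\sharp(K)$.} After
permuting the $b_k$, we may assume $b_k-a_k\in\Z$. Choose $a'_k,b'_k\in a_k+\Z$ far out,
and let $K'=\bigotimes K(a'_k,b'_k)$. Then
\[
K'\x K\cong\bigotimes_kK(a'_k,b_k)\x K(a_k,b'_k).
\]
Formula (\ref{ends}) applies to every factor on the right and to every factor of $K'$.
Dividing gives the claim.

2). {\em Definition of $L^\varphi$.} Let $L$ be normalized. Call a Kac product $K$
{\em adapted} to $L$ if $K\x L$ is irreducible and integral. Any Kac product chosen far
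out, with degrees opposite to those of $L$, is adapted. Put
\begin{equation}\label{def}
\delta(L)=\delta(K\x L)/\delta^\sharp(K).
\end{equation}
To see that this does not depend on $K$, choose far out an adapted $K_1$, and then a Kac
product $K_2$ with the same degrees as $L$. We have an isomorphism of irreps
\[
(K_2\x K_1)\x(K\x L)\cong(K_2\x K)\x(K_1\x L),
\]
and the four bracketed modules are integral. By 1), $K$ and $K_1$ give the same value in
(\ref{def}). Any two adapted products can be compared with a common $K_1$, so
$\delta(L)$ is well defined. For integral $L$ it agrees with the earlier definition,
since $K=\C$ is adapted.

We can choose $K$ so that $\delta^\sharp(K)$ avoids any given finite set of weights
$c_i(t)$. Hence $\delta(L)$ has no negative exponents. Let $L^\varphi$ be the $\Yo$ irrep
with highest weight $\delta(L)$.

3). {\em Tensor products.} We may assume that the $L_i$ are normalized. Choose $K_i$
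adapted to $L_i$ far out, so that $K=\bigotimes K_i$ is independent of
$X\oplus\bigoplus L_i$, and $K^\sharp$ is independent of
$X^\varphi\oplus\bigoplus L_i^\varphi$. Then $K\x X\cong\bigotimes(K_i\x L_i)$ lies in
$\cT$. By (\ref{def}), $F(K_i\x L_i)\sim K_i^\sharp\x L_i^\varphi$. Hence
$F(K\x X)\sim K^\sharp\x X^\varphi$. Theorem \ref{main} and (\ref{ind}) give equivalences
\[
\langle X\rangle\simeq\langle K\x X\rangle\simeq
\langle K^\sharp\x X^\varphi\rangle\simeq\langle X^\varphi\rangle ,
\]
and their composite takes $X$ to $X^\varphi$.

A composition factor $L$ of $X$ goes to an irrep $L'$ with $K^\sharp\x L'\sim F(K\x L)$.
By Lemma \ref{super}, $K\x L$ is integral. So $L$ becomes normalized after an integral
twist, and $K$ is then adapted to it. By (\ref{def}), $L'\sim L^\varphi$.

4). {\em Injectivity.} Fix a coset $c$ and a point $j\in c$ outside $S$. For a product of
weights $c_i(t)^{\pm1}$, let $\nu_c$ be the total order of the corresponding function $z$
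at the points of $-j+M\Z$. The weights $c_M(t)$ contribute nothing, so $\nu_c$ depends
only on $\delta$.

A segment $[a,b)$ contributes $(u+b)/(u+a)$ to $z$. Therefore $\nu_c$ vanishes on the
irreps in $\cP'$. By Lemma \ref{super}, $\nu_c(\delta(L))=0$ for every integral $L$.
Now cut the diagram of $\varphi\m(a,b)$ by a vertical line through its middle. This creates
$M$ consecutive endpoints, exactly one in each residue class modulo $M$. It follows that
$\nu_c(K^-(a))=1$ for $a\in c$, and $\nu_c(K^+(b))=-1$ for $b\in c$. Both are zero in the
other cosets. By (\ref{def}), $\nu_c(L^\varphi)=-\deg_cL$ for every normalized $L$.

Suppose that $L^\varphi\sim L_1^\varphi$. Then $L$ and $L_1$ have the same degrees, so some
$K$ is adapted to both. We get $F(K\x L)\cong F(K\x L_1)\x f$, with $f$ one dimensional.
The module $f$ is a quotient of $F(K\x L_1)^*\x F(K\x L)$, so it lies in $\cT'$. It is
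invertible, so it is the image of a one dimensional module. Hence $K\x L\sim K\x L_1$, and
comparing highest weights gives $L\sim L_1$.
\eop

We note the limits of these results. The category $\cT$ is not closed under all extensions,
so we make no claim about Ext groups. For non-integral irreps we have obtained an
equivalence for each tensor product, and not a single tensor functor.

\section{The Irreps of $Y(gl(2|1))$}

For $M=2$ and $N=1$ the correspondence can be written down directly. Let $L=L(\lam)$ be a
finite dimensional irrep, with
\[
\frac{\lam_1(u)}{\lam_2(u)}=\frac{P(u+1)}{P(u)},\qquad
\frac{\lam_2(u)}{\lam_3(u)}=\frac{Q_1(u)}{Q_0(u)} .
\]
Here $P,Q_0,Q_1$ are monic polynomials, and $Q_0,Q_1$ are coprime of the same degree $k$.
Let $\mu$ be the $gl(2|1)$ weight of the maximal vector. For $x\in\C$ and $i=0,1$, let
$m(x,i)$ be the order of vanishing of $P(u+1)Q_i(u)$ at $u=-x$. Arrange the pairs $(x,i)$
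in chains
\[
\cdots<(x,0)<(x,1)<(x+1,0)<(x+1,1)<\cdots .
\]
For each $n=1,2,\dots$, take the maximal intervals of these chains on which $m\ge n$. The
multiset of all these intervals is the set of {\em strings} of $L$.

Let $\epsilon_1,\epsilon_2,\epsilon_3$ be the weights of the vector representation, and put
$y_0=e^{\epsilon_2-\epsilon_3}$, $y_1=e^{\epsilon_3-\epsilon_1}$. For a string $I$ with
last element $(x,i)$, let
\[
\chi_I=1+y_i+y_iy_{1-i}+y_iy_{1-i}y_i+\cdots\qquad(|I|+1\mbox{ terms}).
\]

\begin{theorem}\label{two}
The irrep $L^\varphi$ of $Y(gl(2))$ is given by
\begin{equation}\label{roots}
\delta(L)=\prod_{x,i}c_1(\varphi(x)-2+i)^{m(x,i)} .
\end{equation}
The $gl(2|1)$ character and the dimension of $L$ are
\[
{\rm ch}\,L=e^{\mu+k(\epsilon_3-\epsilon_2)}\prod_I\chi_I,\qquad
\dim L=\dim L^\varphi=\prod_I(|I|+1),
\]
where $I$ runs over the strings of $L$. A tensor product of irreps is reducible if and only
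if two strings of different factors have a union which is an interval properly containing
each of them.
\end{theorem}
\pf
We may assume that $L$ is normalized. Here $\varphi(a+1)=\varphi(a)+2$, and
\[
K^-(a)=L(c_1(\varphi(a)-2)),\qquad K^+(b)=L(c_1(\varphi(b)-1)).
\]
The map $(x,i)\mapsto\varphi(x)-2+i$ identifies each chain with a coset of $\Z$. Under it,
the elements with $i=0$ correspond to the points of $S$.

By \cite{Tarasov,CP90}, an irrep of $Y(gl(2))$ is, up to twist, the tensor product of the
modules $D_0(I)$. Here $I$ runs over the strings, formed as above, of the multiset of points
$t$ with $c_1(t)$ in $\delta$. The irreducibility criterion in the theorem is the known one
for $Y(gl(2))$. So it follows from (\ref{roots}) and Theorem \ref{all}.

1). Specialize the $q$-characters of $Y(gl(2))$ by
\[
(x_{1,t},x_{2,t})\mapsto(e^{\epsilon_1},e^{\epsilon_1}y_0)\ \mbox{ for }t\in S,\qquad
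(x_{1,t},x_{2,t})\mapsto(1,y_1)\ \mbox{ for }t\notin S .
\]
By (\ref{row}), $D_0(I)$ specializes to a monomial times $\chi_I$. In particular
$D_0[\varphi(a),\varphi(a+n))$ specializes to
$e^{n\epsilon_1}(1+y_1+y_1y_0+\cdots)$, with $2n+1$ terms. This is the character of
$S^n(\C^{2|1})$. The segments generate the Grothendieck ring of $\cH$, so $\chi(FX)$
specializes to ${\rm ch}\,X$ for all $X\in\cP$.

Up to a monomial, $K^\sharp(a,b)$ specializes to $(1+y_0)(1+y_1)$, which is the character of
a Kac module. Choose $K$ as in Lemma \ref{super}, with $K^\sharp$ independent of $L^\varphi$.
Then $F(K\x L)\sim K^\sharp\x L^\varphi$. Dividing by ${\rm ch}\,K$, we obtain
\begin{equation}\label{ch}
{\rm ch}\,L=(\mbox{monomial})\cdot\prod_I\chi_I ,
\end{equation}
where for the moment $I$ runs over the strings of $L^\varphi$.

Let $h=e_{11}-e_{22}$. Both $y_0$ and $y_1$ lower $h$ by one, and the spectrum of $h$ is
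symmetric about zero. So the largest eigenvalue of $h$ on $L$ is half the number of factors
of $\delta(L)$. It has multiplicity one, and it corresponds to the monomial in (\ref{ch}).

2). Write $P=\prod(u+t)$, $Q_0=\prod(u+a_l)$ and $Q_1=\prod(u+b_l)$. Then $L$ is a
composition factor of $\bigotimes_tV(t)\x\bigotimes_lK(a_l,b_l)$. We have
$\delta(V(t))=c_1(\varphi(t))c_1(\varphi(t)+1)$. We claim that
\[
\delta(K(a,b))=c_1(\varphi(a)-2)\,c_1(\varphi(b)-1)\qquad\mbox{for } a\ne b .
\]
If $b\ne a-1$, then $K(a,b)$ is four dimensional. It is then a Kac product, and the claim
follows from steps 1) and 2) in the proof of Theorem \ref{all}. If $b=a-1$, then
$K(a,b)\sim\bar V(a-1)=V(a-2)^*$, and the claim follows from (\ref{dual}).

The product $\delta_0$ of all these weights is the right side of (\ref{roots}). It has
$2(\deg P+k)$ factors. By Theorem \ref{all}, $L^\varphi$ is a composition factor of a tensor
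product of $Y(gl(2))$ irreps whose highest weights multiply to $\delta_0$. So either
$\delta(L)=\delta_0$, or $\delta(L)$ has fewer factors than $\delta_0$.

3). The $t_{ij}(u)$ with $i,j\in\{2,3\}$ generate a copy of $Y(gl(1|1))$. Its irrep with
highest weight $(\lam_2,\lam_3)$ is a twist of a tensor product of $k$ two dimensional
modules \cite{Z95}. Hence $\mu+k(\epsilon_3-\epsilon_2)$ is a weight of $L$. On this weight
$h$ equals $\deg P+k$. By 1), $\delta(L)$ has at least $2(\deg P+k)$ factors. Therefore
$\delta(L)=\delta_0$, and the monomial in (\ref{ch}) is
$e^{\mu+k(\epsilon_3-\epsilon_2)}$.
\eop

For example, take $P=u+t$, $Q_0=u+a$ and $Q_1=u+b$. The dimension is $12$ for generic $a$
and $b$. For generic $b$ it drops to $8$ at $a=t+2$, and for generic $a$ it drops to $8$ at
$b=t$. When both conditions hold there is a single string of length four, and the dimension
is $5$. In that case $L$ is a twist of an evaluation module of $S^2(\C^{2|1})^*$.

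\begin{thebibliography}{99}
\small
\bibitem{Arakawa} T. Arakawa, Drinfeld functor and finite-dimensional representations of
Yangian, Commun. Math. Phys. 205 (1999) 1--18.
\bibitem{BK} J. Brundan and A. Kleshchev, Blocks of cyclotomic Hecke algebras and
Khovanov--Lauda algebras, Invent. Math. 178 (2009) 451--484.
\bibitem{CP90} V. Chari and A. Pressley, Yangians and $R$-matrices, Enseign. Math. 36 (1990)
267--302.
\bibitem{CP96} V. Chari and A. Pressley, Yangians: their representations and characters,
Acta Appl. Math. 44 (1996) 39--58.
\bibitem{Coulembier} K. Coulembier, Monoidal abelian envelopes, arXiv:2003.10105.
\bibitem{Drinfeld86} V. G. Drinfeld, Degenerate affine Hecke algebras and Yangians,
Funct. Anal. Appl. 20 (1986) 58--60.
\bibitem{FLZ} V. Futorny, Z. Li and J. Zhang, Irreducibility of the tensor product of Yangian
$Y(gl_{m|n})$ evaluation modules, arXiv:2607.24334.
\bibitem{GJU} N. Guay, P. Jankovic and M. Ueda, Affine super Yangians and deformed double
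current superalgebras, arXiv:2404.07328.
\bibitem{Kac} V. G. Kac, Representations of classical Lie superalgebras, Lecture Notes in
Math. 676 (1978) 597--626.
\bibitem{KKK} S.-J. Kang, M. Kashiwara and M. Kim, Symmetric quiver Hecke algebras and
$R$-matrices of quantum affine algebras, Invent. Math. 211 (2018) 591--685.
\bibitem{KL} J.-H. Kwon and S.-M. Lee, Super duality for quantum affine algebras of type $A$,
arXiv:2010.06508.
\bibitem{LaM} E. Lapid and A. M\'{\i}nguez, On a determinantal formula of Tadi\'c,
Amer. J. Math. 136 (2014) 111--142.
\bibitem{LM} K. Lu and E. Mukhin, Jacobi--Trudi identity and Drinfeld functor for super
Yangian, Int. Math. Res. Not. (2021), arXiv:2007.15573.
\bibitem{LP} K. Lu and Y.-N. Peng, Representations of shifted super Yangians and finite
$W$-superalgebras of type A, arXiv:2603.07541.
\bibitem{Maksimau} R. Maksimau, Categorical representations and KLR algebras, Algebra Number
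Theory 12 (2018), arXiv:1901.11026.
\bibitem{MT} P. J. McNamara and P. Tingley, Face functors for KLR algebras, arXiv:1512.04458.
\bibitem{Molev} A. Molev, {\em Yangians and classical Lie algebras}, Amer. Math. Soc., 2007.
\bibitem{Nazarov} M. L. Nazarov, Quantum Berezinian and the classical Capelli identity,
Lett. Math. Phys. 21 (1991) 123--131.
\bibitem{Rouquier} R. Rouquier, 2-Kac--Moody algebras, arXiv:0812.5023.
\bibitem{Tarasov} V. O. Tarasov, Irreducible monodromy matrices for the $R$-matrix of the
$XXZ$ model and local lattice quantum Hamiltonians, Theor. Math. Phys. 63 (1985) 440--454.
\bibitem{Zelevinsky} A. V. Zelevinsky, Induced representations of reductive $p$-adic groups II,
Ann. Sci. \'Ecole Norm. Sup. 13 (1980) 165--210.
\bibitem{HZ1} H. Zhang, RTT realization of quantum affine superalgebras and tensor products,
arXiv:1407.7001.
\bibitem{HZ2} H. Zhang, Length-two representations of quantum affine superalgebras and Baxter
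operators, Commun. Math. Phys. 358 (2018) 815--862.
\bibitem{Z95} R. B. Zhang, Representations of super Yangian, J. Math. Phys. 36 (1995)
3854--3865.
\bibitem{Z96} R. B. Zhang, The $gl(M|N)$ super Yangian and its finite-dimensional
representations, Lett. Math. Phys. 37 (1996) 419--434.
\end{thebibliography}

\end{document}
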